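# The spectrum of singularities of superprocesses with stable branching: all exponents and the zero set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the multifractal spectrum of the density of the $(\alpha,1,\beta)$-superprocess on the set where the density is positive, simultaneously for all Hölder exponents. For $\alpha=2$ we determine it on the whole line. The zeros contribute a second branch, separated from the first by a gap.

## 1. Introduction, main results and discussion

Let $0<\beta<1$, $\kappa:=1+\beta<\alpha\le2$, $a\in\mathbb R$ and $b>0$. The $(\alpha,1,\beta)$-superprocess $X$ started from a finite measure $\mu$ on $\mathbb R$ is determined by $\mathbf Ee^{-\langle X_s,\varphi\rangle}=e^{-\langle\mu,u^\varphi_s\rangle}$, where $u=u^\varphi$ solves
$$\partial_su=-(-\Delta)^{\alpha/2}u+au-bu^{\kappa},\qquad u_0=\varphi .$$
Multiplying $X$ by a constant, we may take $b=1$. Fix $t>0$. The measure $X_t$ has a continuous density $X_t(\cdot)$; see [15, 6].

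Write $f\in C^\eta(x)$ if $f(y)-P(y)=O(|y-x|^\eta)$ as $y\to x$ for some polynomial $P$ of degree at most $\lfloor\eta\rfloor$. The Hölder exponent $H_f(x)$ is the supremum of such $\eta$, and $H_X$ denotes the Hölder exponent of $X_t(\cdot)$. For open $U$, the multifractal spectrum is
$$D_U(\eta):=\dim\{x\in U:H_X(x)=\eta\},\qquad 0\le\eta\le\infty,$$
where $\dim$ is Hausdorff dimension and $\dim\varnothing=-\infty$. Put
$$\eta_{\rm c}:=\frac{\alpha}{\kappa}-1,\qquad \bar\eta_{\rm c}:=\frac{\alpha+1}{\kappa}-1<2 .$$

Fleischmann, Mytnik and Wachtel identified $\eta_{\rm c}$ as the optimal local Hölder index [6]. When $\bar\eta_{\rm c}<1$, they identified $\bar\eta_{\rm c}$ as the exponent at a fixed point of positive density [7]. Mytnik and Wachtel [16] proved that, for each fixed $\eta\in[\eta_{\rm c},\bar\eta_{\rm c})\setminus\{1\}$, almost surely $D_U(\eta)=\kappa(\eta-\eta_{\rm c})$ whenever $X_t(U)>0$. Their survey [17], written for $\alpha=2$, adds the endpoint $\bar\eta_{\rm c}$ when $\bar\eta_{\rm c}\neq1$. It leaves open the case $\eta=1$ and the existence of one null set for all $\eta$.

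Our first theorem answers both questions. It also shows that no other exponent occurs where the density is positive.

**Theorem 1.1 (Uniform spectrum).** *With probability one:*

*(a) $H_X(x)\ge\eta_{\rm c}$ for every $x$, and $H_X(x)\le\bar\eta_{\rm c}$ for every $x$ with $X_t(x)>0$;*

*(b) $D_U(\eta)=\kappa(\eta-\eta_{\rm c})$ for all $\eta\in[\eta_{\rm c},\bar\eta_{\rm c}]$ and all open $U$ with $X_t(U)>0$.*

*Moreover, for each fixed $x$, $H_X(x)=\bar\eta_{\rm c}$ almost surely on $\{X_t(x)>0\}$.*

Larger exponents can therefore occur only on $\mathcal Z:=\{x:X_t(x)=0\}$. In the interior of $\mathcal Z$ we have $H_X=\infty$, so it remains to study $\partial\mathcal Z=\mathcal Z\cap\operatorname{supp}X_t$.

Let $\alpha=2$. By Brezis, Peletier and Terman [2], there is a unique positive even solution of
$$F''+\frac y2F'+\frac1\beta F-F^{\kappa}=0,\qquad \lim_{y\to\infty}y^{2/\beta}F(y)=0,\tag{1.1}$$
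and $F(y)\sim Cy^{2/\beta-1}e^{-y^2/4}$ as $y\to\infty$. Let $\lambda_0$ be the lowest eigenvalue of
$$\mathcal L:=-\frac{d^2}{dy^2}+\frac y2\frac d{dy}+\kappa F^\beta\qquad\text{on }L^2(e^{-y^2/4}dy),$$
and set
$$\eta_0:=\eta_{\rm c}+\frac{2\lambda_0}{\kappa},\qquad \eta_*:=\frac2\beta-1,\qquad d_*:=\kappa(\eta_*-\eta_0)=\frac2\beta-2\lambda_0 .$$
Lemma 4.2 gives $\bar\eta_{\rm c}<\eta_0<\eta_*$ and $0<d_*<1$.

**Theorem 1.2 (Complete spectrum for $\alpha=2$).** *Let $\alpha=2$. With probability one, $\partial\mathcal Z$ is the boundary of $\operatorname{supp}X_t$, and every open $U$ that meets $\partial\mathcal Z$ satisfies $\dim(U\cap\partial\mathcal Z)=d_*$ and*
$$D_U(\eta)=\begin{cases}\kappa(\eta-\eta_{\rm c}),&\eta_{\rm c}\le\eta\le\bar\eta_{\rm c},\\ \kappa(\eta-\eta_{\rm c})-2\lambda_0,&\eta_0\le\eta\le\eta_*,\\ 1,&\eta=\infty,\\ -\infty,&\text{otherwise.}\end{cases}$$
*The exponents in $[\eta_0,\eta_*]$ occur precisely at the points of $\partial\mathcal Z$.*

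Since the support is compact, the theorem applies to $U=\mathbb R$ on $\{X_t\ne0\}$.

**Remark 1.3.** For $\alpha<2$, $a=0$ and $\beta<\alpha/(1+\alpha)$, Hughes [9] proved that $\mathcal Z$ is almost surely empty on $\{X_t\neq0\}$. Theorem 1.1 then gives the complete spectrum. In the remaining cases with $\alpha<2$, we do not determine the exponents above $\bar\eta_{\rm c}$ at zeros.

**Remark 1.4.** For quadratic branching ($\beta=1$), Mueller, Mytnik and Perkins [14] discovered the link between $\partial\mathcal Z$ and a killed Ornstein–Uhlenbeck operator. They proved that $\dim\partial\mathcal Z=2-2\lambda_0$ with positive probability. Hughes and Perkins [10] proved this almost surely on survival, and conjectured that there are no isolated zeros. Theorem 1.2 contains the analogues of both statements for $\beta<1$. For the total local time of super-Brownian motion with stable branching, Hong, Yang and Zhang [8] found the exponent $1+2/\beta$ at the two ends of its support.

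Our approach to Theorem 1.1 is to read the exponent off the jumps, as in Jaffard's work on Lévy processes [11] and in [16]. The difficulty is that nearby jumps might compensate each other. In [16] this is confined to a set of smaller dimension. We show that it affects the exponent at no point. For Theorem 1.2 we show that isolated clusters accumulate at every point of $\partial\mathcal Z$. Inside one such cluster we build a Cantor set that carries all the exponents in $[\eta_0,\eta_*]$.

We shall use the following representation. Let $p_s$ and $S_s$ be the kernel and semigroup of $-(-\Delta)^{\alpha/2}$. The jumps of $X$ have the form $m\delta_y$. Their point measure $\mathcal N(d(s,y,m))$ has compensator
$$\widehat{\mathcal N}(d(s,y,m))=\varrho\,ds\,X_s(dy)\,m^{-1-\kappa}dm$$
for a constant $\varrho>0$. Let $M$ be the martingale measure obtained by integrating $m$ against $\mathcal N-\widehat{\mathcal N}$. For each $x$, almost surely,
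$$X_t(x)=e^{at}S_t\mu(x)+\int_{(0,t)\times\mathbb R}g_{s,y}(x)\,M(d(s,y)),\qquad g_{s,y}(x):=e^{a(t-s)}p_{t-s}(x-y).\tag{1.2}$$
See [6, Lemma 1.6 and (1.12)]. We have absorbed the linear term into the kernel, as in [12, Chapter 7].

Theorem 1.1 is proved in Section 3 and Theorem 1.2 in Sections 4–6.

## 2. Preliminaries

Positive constants $c,C$ may change from line to line. We write $B(x,r)=[x-r,x+r]$, and $|\nu|$ for the total mass of a measure $\nu$. For $s<t$, put $\rho=\rho(s):=(t-s)^{1/\alpha}$.

### 2.1. Oscillations and the transition kernel

For a compact interval $I$, let $\operatorname{osc}(f,I)$ be the uniform distance on $I$ from $f$ to the affine functions. Let $\Lambda_If$ be $f$ minus its chord over $I$. Then $\operatorname{osc}(f,I)\le\sup_I|\Lambda_If|\le2\operatorname{osc}(f,I)$. For $0<\eta<2$,
$$\operatorname{osc}(f,B(x,r))=O(r^\eta)\quad\Longrightarrow\quad H_f(x)\ge\eta.\tag{2.1}$$
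Indeed, it suffices to treat $\eta\neq1$. The best affine approximations at radii $2^{-n}$ and $2^{-n-1}$ differ by $O(2^{-n\eta})$ in value at $x$ and by $O(2^{-n(\eta-1)})$ in slope. Summing these differences gives $f\in C^\eta(x)$.

We use the standard estimates
$$|p_1^{(k)}(z)|\le C(1+|z|)^{-1-\alpha-k},\qquad k=0,1,2.\tag{2.2}$$
The cases $k=0$ and $k=2$ give, for $I=B(z,r)$,
$$\operatorname{osc}(g_{s,y},I)\le Cw_I(s,y),\qquad w_I(s,y):=\frac1\rho\Big(1\wedge\frac r{\rho\vee|y-z|}\Big)^2.\tag{2.3}$$

### 2.2. Bounds for the density and for masses of intervals

Let $\|f\|_\gamma$ be the sum of $\sup_{\mathbb R}|f|$ and the $\gamma$-Hölder seminorm of $f$ on $\mathbb R$.

**Lemma 2.1.** *There is $\gamma\in(0,\eta_{\rm c})$ such that*
$$\mathbf P(\|X_t-e^{at}S_t\mu\|_\gamma>\lambda)\le C|\mu|\lambda^{-\kappa},\qquad\lambda>0.$$
*The constant is uniform in $\mu$ and in bounded $a$.*

*Proof.* For deterministic $\psi$, split $\int\psi\,dM$ according to whether $m|\psi|\le\lambda$. Use the second moment for the small jumps and the first moment for the large ones. This gives
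$$\mathbf P\Big(\Big|\int\psi\,dM\Big|>\lambda\Big)\le C\lambda^{-\kappa}\,\mathbf E\int_0^tds\int X_s(dy)|\psi(s,y)|^\kappa.\tag{2.4}$$
Choose $\delta\in(0,1)$ with $\kappa+\delta\beta<\alpha$, and choose $0<\gamma<\delta\beta/\kappa$. The function $g=g_{s,y}$ has total variation at most $C/\rho$. Its increments over distance $h$ are at most $Ch^\delta\rho^{-1-\delta}$. Hence
$$\sum_{k\in\mathbb Z}g(k)^\kappa\le C\rho^{-\kappa},\qquad\sum_{k\in\mathbb Z}\big|g((k+1)2^{-n})-g(k2^{-n})\big|^\kappa\le C2^{-n\delta\beta}\rho^{-\kappa-\delta\beta}.$$
Both bounds are integrable in $s$, and $\mathbf E|X_s|=e^{as}|\mu|$. Apply (2.4) with threshold $\lambda$ to the values at integers, and with threshold $\lambda2^{-n\gamma}$ to the dyadic increments of order $n$. A union bound and dyadic chaining finish the proof. ∎

We fix this $\gamma$.

**Lemma 2.2.** *The following hold almost surely, with random constants.*

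*(a) There is $V<\infty$ with $X_s(B(x,r))\le Vr$ for all $s<t$, $x\in\mathbb R$ and $r\ge\rho$.*

*(b) For every compact interval $J\subset\{X_t>0\}$ there are $c,L>0$ such that $X_s(I)\ge c|I|$ for all $s<t$ close enough to $t$ and all intervals $I\subset J$ with $|I|\ge L\rho$.*

*Proof.* Let $Y_s=e^{a(t-s)}S_{t-s}X_s$, so that $Y_s(x)=\mathbf E[X_t(x)\mid\mathcal F_s]$. Then $\|Y_s\|_\gamma\le\mathbf E[\|X_t\|_\gamma\mid\mathcal F_s]$. By Lemma 2.1 and Doob's inequality, this is almost surely bounded in $s$. There is no jump at time $t$, so $Y_s\to X_t$ at rational points, and hence locally uniformly.

Part (a) follows from $Y_s(x)\ge c\rho^{-1}X_s(B(x,\rho))$ by covering. By (a) and (2.2), the mass outside $B(x,L\rho)$ contributes at most $CVL^{-\alpha}$ to $Y_s(x)$. For $L$ large and $s$ close to $t$, we obtain $X_s(B(x,L\rho))\ge c\rho$ for all $x\in J$. Summing over disjoint balls and enlarging $L$ gives (b). ∎

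When we use (a) to bound probabilities, we may treat $V$ as deterministic. To justify this, insert in all stochastic integrals the predictable indicator that $X_{s-}$ satisfies (a) with a given constant $V$. This changes nothing on an event whose probability tends to one as $V\to\infty$. With this convention, for all $I=B(z,r)$,
$$\int_0^tds\int X_s(dy)\,\rho^{-\kappa}\mathbf 1_{\{\rho\vee|y-z|\le r\}}\le Cr^{\kappa\bar\eta_{\rm c}},\qquad\int_0^tds\int X_s(dy)\,w_I^\kappa\le Cr^{\kappa\bar\eta_{\rm c}}.\tag{2.5}$$
The second bound follows from the first by summing over the radii $2^jr$, because $\bar\eta_{\rm c}<2$.

### 2.3. Widths and heights of jumps

Enumerate the jumps before time $t$ as $(s_i,y_i,m_i)$, and put
$$\rho_i:=\rho(s_i),\qquad A_i:=m_i/\rho_i,\qquad R_i(x):=\rho_i\vee|y_i-x|,\qquad f_i:=m_ig_{s_i,y_i}.$$
Thus $f_i$ is a positive bump of width $\rho_i$ and height comparable to $A_i$. The formula for the compensator gives
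$$\mathbf E\#\{i:\rho_i\le r,\ A_i\ge A\}\le Cr^{\kappa\eta_{\rm c}}A^{-\kappa}.\tag{2.6}$$
Hence, almost surely, only finitely many $A_i$ exceed any given positive number. Taking $r=2^{-n}$ and $A=2^{-n\gamma}$, we also get
$$\sup_i\|f_i\|_\gamma\le C\sup_iA_i\rho_i^{-\gamma}<\infty\quad\text{almost surely}.\tag{2.7}$$

## 3. Hölder exponents and jumps

Define
$$h(x):=\sup\Big\{\eta\ge0:\ \sup_iA_iR_i(x)^{-\eta}<\infty\Big\}.$$
Theorem 1.1 will follow from the next statement.

**Proposition 3.1.** *Almost surely, $H_X(x)\wedge\bar\eta_{\rm c}=h(x)\wedge\bar\eta_{\rm c}$ for every $x$, and $H_X(x)\le\bar\eta_{\rm c}$ for every $x$ with $X_t(x)>0$.*

### 3.1. Reduction to boundedly many jumps

**Lemma 3.2.** *For each small $\varepsilon>0$ there is an integer $K$ with the following almost sure property. For $z$ in any bounded set and all sufficiently small $r$, there is a set $\mathcal J$ of at most $K$ jumps such that*
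$$\operatorname{osc}\Big(X_t-\sum_{i\in\mathcal J}f_i,\ B(z,r)\Big)\le r^{\bar\eta_{\rm c}-\varepsilon}.$$
*This set contains every jump with $R_i(z)\le r$ and $A_i\ge r^{\bar\eta_{\rm c}-\varepsilon}$.*

*Proof.* First let $r=2^{-n}$ and $I=B(kr,r)$ with $k\in\mathbb Z$, $|k|\le4^n$. Put
$$\lambda=r^{\bar\eta_{\rm c}-\varepsilon/2},\qquad\mathcal J_I=\{i:m_iw_I(s_i,y_i)>\lambda\}.$$
By (2.5), the compensator of this set of jumps has total mass at most $Cr^{\varepsilon/2}$. Conditioning at successive jump times gives $\mathbf P(\#\mathcal J_I>K)\le(Cr^{\varepsilon/2})^K$. If $K>4/\varepsilon$, then almost surely $\#\mathcal J_I\le K$ for all these intervals once $n$ is large.

Let $f=X_t-\sum_{\mathcal J_I}f_i$ and fix $x\in I$. By (1.2), (2.3) and (2.5), $\Lambda_If(x)$ is the sum of three terms:

- a deterministic term of order $r^2$;
- minus the compensator of the sum over $\mathcal J_I$, which is at most $C\lambda^{1-\kappa}r^{\kappa\bar\eta_{\rm c}}\le C\lambda$ in modulus;
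- the terminal value of a martingale with jumps bounded by $C\lambda$ and predictable quadratic variation at most $C\lambda^{2-\kappa}r^{\kappa\bar\eta_{\rm c}}\le C\lambda^2$.

The exponential martingale inequality gives $\mathbf P(|\Lambda_If(x)|>n^2\lambda)\le Ce^{-n^2}$. Fix a large $N$. By Borel–Cantelli, for large $n$ we have $|\Lambda_If|\le n^2\lambda$ on a grid of mesh $r^N$ in each $I$. By Lemma 2.1 and (2.7), $\|f\|_\gamma$ is bounded uniformly in $I$. Therefore $\operatorname{osc}(f,I)\le2n^2\lambda$.

A general small ball $B(z,r)$ lies in such an interval $I$ of radius at most $4r$. The set $\mathcal J=\mathcal J_I$ has both required properties. ∎

### 3.2. Absence of compensation

**Lemma 3.3.** *Almost surely the following holds. If $X_t\in C^\eta(x)$ with $0<\eta<2$, and $\varepsilon>0$, then*
$$\sup\{A_iR_i(x)^{-\eta}:\ A_i\ge\rho_i^{\bar\eta_{\rm c}-2\varepsilon}\}<\infty .$$

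*Proof.* The heights are bounded, so only jumps with small $R_i(x)$ matter. We may also take $\varepsilon$ small and rational. Fix such a jump, with width $\rho$, position $y$ and height $A\ge\rho^{\bar\eta_{\rm c}-2\varepsilon}$.

Choose $\theta\in(\eta\vee\bar\eta_{\rm c},2)$. Let the jump $*$ maximize $A_i(R_i(y)\vee\rho)^{-\theta}$. A maximizer exists because only jumps with $A_i\ge A$ can compete. Put $R=R_*(y)\vee\rho$, $z=y_*$ and $\delta_i=R_i(z)/R$. By maximality,
$$A_*\ge A(R/\rho)^\theta\ge R^{\bar\eta_{\rm c}-2\varepsilon},\qquad A_i\le A_*(1+\delta_i)^\theta\quad\text{for all }i.\tag{3.1}$$
Also $R^\theta\le A_*\rho^{\theta-\bar\eta_{\rm c}+2\varepsilon}$, so $R$ is small when $\rho$ is small.

Take $K$ from Lemma 3.2. Put $q=9/(2-\theta)$ and $L_j=L^{q^j}$, where $L$ is a large constant. Apply Lemma 3.2 to $B(z,L_{K+1}R)$. By (3.1), the resulting set $\mathcal J$ contains $*$. One of the $K+1$ intervals $(L_j,L_{j+1}]$, $0\le j\le K$, contains no $\delta_i$ with $i\in\mathcal J$. Write this interval as $(\ell,\ell^q]$, and set
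$$r=\ell^4R,\qquad\Theta f=f(z)-\tfrac12\big(f(z-r)+f(z+r)\big).$$
If $\delta_i\le\ell$, then (2.2) and (3.1) give
$$f_i(z\pm r)\le CA_i\rho_i/r\le CA_*/\ell .$$
If $\delta_i>\ell^q$, then (2.3) and (3.1) give
$$|\Theta f_i|\le CA_i(\ell^4/\delta_i)^2\le CA_*\ell^{8-q(2-\theta)}=CA_*/\ell .$$
All $f_i(z)$ are nonnegative, while $\delta_*\le1$ and $f_*(z)\ge cA_*$. Consequently
$$\Theta X_t\ge(c-CK/L)A_*-2(L_{K+1}R)^{\bar\eta_{\rm c}-\varepsilon}\ge cA_*/2,$$
if we first fix $L$ large and then take $\rho$ small.

On the other hand, $\Theta$ annihilates affine functions. Since $X_t\in C^\eta(x)$,
$$|\Theta X_t|\le C'(R+|y-x|)^\eta\le C'(R/\rho)^\eta(\rho+|y-x|)^\eta,$$
where $C'$ does not depend on the jump. Comparing with (3.1) and using $\theta>\eta$, we get $A\le C''(\rho+|y-x|)^\eta$. ∎

### 3.3. Existence of large jumps

Put $d(\eta):=\kappa(\eta-\eta_{\rm c})$ and $\mathcal J_n(\eta):=\{i:\rho_i\le2^{-n},\ A_i\ge2^{-n\eta}\}$.

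**Lemma 3.4.** *Almost surely, for every nondegenerate compact interval $J\subset\{X_t>0\}$, every $\eta\in(\eta_{\rm c},\bar\eta_{\rm c})$ and all large $n$,*
$$J\subset\bigcup_{i\in\mathcal J_n(\eta)}B\big(y_i,4n^22^{-nd(\eta)}\big).$$

*Proof.* Let $I\subset[-n,n]$ be a dyadic interval with $n2^{-n}\le|I|\le1$. Let $N_s$ count the jumps up to time $s$ with
$$y_i\in I,\qquad\rho_i\le2^{-n},\qquad A_i^\kappa\ge n^{-2}|I|2^{-n\kappa\eta_{\rm c}},$$
and let $\widehat N$ be its compensator. The process $\mathbf 1_{\{N_s=0\}}e^{\widehat N_s}$ is a supermartingale, so
$$\mathbf P(N_t=0,\ \widehat N_t\ge n^{3/2})\le e^{-n^{3/2}}.$$
Almost surely, for large $n$, this event occurs for no $I$. By Lemma 2.2(b), $\widehat N_t\ge cn^2$ for all $I\subset J$ when $n$ is large. Hence each such $I$ contains one of these jumps.

This statement does not involve $\eta$. Given $\eta$, apply it to the intervals with $n^22^{-nd(\eta)}\le|I|<2n^22^{-nd(\eta)}$. ∎

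*Proof of Proposition 3.1.* Let $0<\eta<h(x)\wedge\bar\eta_{\rm c}$. By (2.3), uniformly in $i$,
$$\operatorname{osc}(f_i,B(x,r))\le CR_i(x)^\eta\big(1\wedge r/R_i(x)\big)^2\le Cr^\eta .$$
Lemma 3.2 and (2.1) give $H_X(x)\ge\eta$.

Conversely, let $0<\eta<H_X(x)\wedge\bar\eta_{\rm c}$, and write $\eta=\bar\eta_{\rm c}-2\varepsilon$. The jumps not covered by Lemma 3.3 satisfy $A_i<\rho_i^\eta\le R_i(x)^\eta$. Thus $h(x)\ge\eta$.

Finally, let $X_t(x)>0$ and $X_t\in C^\eta(x)$ with $\eta<2$. For $\eta'\in(\eta_{\rm c},\bar\eta_{\rm c})$, Lemmas 3.3 and 3.4 give $2^{-n\eta'}\le C(n^22^{-nd(\eta')})^\eta$ for all large $n$. So $\eta\le\eta'/d(\eta')$, and this bound tends to $\bar\eta_{\rm c}$ as $\eta'\uparrow\bar\eta_{\rm c}$. ∎

### 3.4. Proof of Theorem 1.1

Let $E_\eta=\limsup_n\bigcup_{i\in\mathcal J_n(\eta)}B(y_i,2^{-n})$. The definition of $h$ gives
$$\{h<\eta\}\subset E_\eta\subset\{h\le\eta\}.$$
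By (2.6), almost surely, for every rational $\eta>0$ we have $\#\mathcal J_n(\eta)\le n^22^{nd(\eta)}$ for large $n$. Therefore $h\ge\eta_{\rm c}$ everywhere. By monotonicity,
$$\dim\{h\le\eta\}\le d(\eta)\qquad\text{for all }\eta\ge\eta_{\rm c}.\tag{3.2}$$
With Proposition 3.1, this proves (a) and the upper bound in (b).

For the lower bound we use the mass transference principle of Beresnevich and Velani [1]; see also [11, Theorem 2]. It concerns a gauge function $f$ with $f(r)/r$ monotone near zero, and radii $r_j\to0$. If $\limsup B(z_j,f(r_j))$ has full Lebesgue measure in an interval $J$, then $\mathcal H^f(J\cap\limsup B(z_j,r_j))=\mathcal H^f(J)$.

Choose a nondegenerate compact interval $J\subset U\cap\{X_t>0\}$. For $\eta\in(\eta_{\rm c},\bar\eta_{\rm c})$, take $f(r)=r^{d(\eta)}\log^3(1/r)$. Lemma 3.4 gives $\mathcal H^f(J\cap E_\eta)=\infty$, while (3.2) gives $\mathcal H^f(\{h<\eta\})=0$. Hence $D_U(\eta)\ge d(\eta)$.

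By Lemma 3.4, each of these sets $E_\eta$ also contains a dense $G_\delta$ subset of $J$. Baire's theorem yields a point of $J$ with $h=\eta_{\rm c}$, so $D_U(\eta_{\rm c})=0$. By (3.2), the set $\{h<\bar\eta_{\rm c}\}$ is Lebesgue null. Thus $H_X=\bar\eta_{\rm c}$ almost everywhere in $J$, and $D_U(\bar\eta_{\rm c})=1$.

For fixed $x$ and $\eta<\bar\eta_{\rm c}$, (2.5) bounds the expected number of $i\in\mathcal J_n(\eta)$ with $|y_i-x|\le2^{-n}$ by $C2^{-n\kappa(\bar\eta_{\rm c}-\eta)}$. Hence $h(x)\ge\bar\eta_{\rm c}$ almost surely, which proves the last assertion. ∎

## 4. Clusters and the zero set

From now on $\alpha=2$, and $(B_s)$ is Brownian motion with generator $\Delta$.

### 4.1. The cluster decomposition

Let $\mathbb N_y$ be the canonical measure, so that $\mathbb N_y(1-e^{-\langle X_s,\varphi\rangle})=u_s^\varphi(y)$. Put $\bar u(s)=\mathbb N_y(X_s\ne0)$. For $a=0$ this equals $(\beta s)^{-1/\beta}$.

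We recall the genealogical decomposition; see [3, Chapter 3] and [4, Sections 2.7 and 4.2]. Grouping the population at time $t$ by its ancestors at time $t-\tau$ writes $X_t$ as a finite sum of *clusters of age $\tau$*. The positions of these ancestors are the *roots*.

- Given $X_{t-\tau}$, the roots form a Poisson process of intensity $\bar u(\tau)X_{t-\tau}$. The same holds under $\mathbb N_y$.
- Given also the roots of all ages at least $\tau$ and their genealogy, the clusters of age $\tau$, with their subclusters, are independent. A cluster rooted at $y$ is distributed as $X_\tau$ under $\mathbb N_y(\cdot\mid X_\tau\ne0)$.
- Each cluster is the sum of its subclusters of any smaller age $\sigma$. If $\Xi_\sigma$ is the point measure of their roots, then $\Xi_\sigma/\bar u(\sigma)$ converges in probability to the cluster as $\sigma\to0$.

Clusters of age $4^{-n}$ are said to have *level $n$*. Let $\mathcal G_n$ be generated by the roots and genealogy up to level $n$.

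*Rescaling by $r$* divides lengths by $r$, times by $r^2$ and masses by $r^{2/\beta}$. It divides densities by $r^{\eta_*}$ and replaces $a$ by $ar^2$. A cluster of age $r^2$ becomes a cluster of age one, which we call a *unit cluster*. We write $Q_y$ for its law when the root is $y$. All estimates for $Q_y$ below are uniform in $|a|\le1$.

Call a cluster *isolated* if the other clusters of the same age put no mass on some neighbourhood of the convex hull of its support. The main result of this section is the following.

**Proposition 4.1.** *Let $G$ be an event concerning a unit cluster and its subclusters of ages $4^{-n}$, possibly depending on $a$, with $\inf_{|a|\le1}Q_0(G)>0$. Almost surely, every open set meeting $\partial\mathcal Z$ contains the support of an isolated cluster that belongs to $G$ after centring and rescaling.*

We first collect some formulas. Let $u^{\varphi,0}$ be the solution for $a=0$. The comparison principle gives
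$$e^{-|a|s}u_s^{\varphi,0}\le u_s^\varphi\le e^{|a|s}u_s^{\varphi,0},\tag{4.1}$$
$$\exp\Big(-|a|s-\int_0^s\|u^\varphi_v\|_\infty^\beta dv\Big)S_s\varphi\le u^\varphi_s\le e^{|a|s}S_s\varphi.\tag{4.2}$$
Differentiating the Laplace functional and applying the Feynman–Kac formula gives the Palm formula
$$\mathbb N_y\big[\langle X_T,\psi\rangle e^{-\langle X_T,\varphi\rangle}\big]=e^{aT}\mathbf E_y\Big[\psi(B_T)\exp\Big(-\kappa\int_0^Tu^\varphi_{T-s}(B_s)^\beta ds\Big)\Big].\tag{4.3}$$
Write
$$e_T(\varphi):=\exp\Big(-\kappa\int_0^Tu^\varphi_s(B_s)^\beta ds\Big).$$
Let $\phi:\mathbb R\to[0,\infty]$, $\varphi=\bar u(\sigma)(1-e^{-\phi})$ and $T=1-\sigma$. The Poisson description of the roots gives
$$1-Q_ye^{-\langle\Xi_\sigma,\phi\rangle}=u_T^\varphi(y)/\bar u(1).\tag{4.4}$$
Mecke's formula, the Palm distributions identified by (4.3), and time reversal give
$$Q_0\sum_{z\in\Xi_\sigma}\psi(z)\exp\Big(-\sum_{z'\in\Xi_\sigma\setminus\{z\}}\phi(z'-z)\Big)=e^{aT}\frac{\bar u(\sigma)}{\bar u(1)}\,\mathbf E_0\big[\psi(-B_T)e_T(\varphi)\big].\tag{4.5}$$
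Taking $\phi=0$ shows that the intensity of $\Xi_\sigma$ is $e^{aT}\bar u(\sigma)\bar u(1)^{-1}p_T$. Taking $\phi=\infty$ gives
$$Q_y(\Xi_\sigma\text{ is a single point, lying in }dz)=c_\sigma p_{1-\sigma}(z-y)\,dz.\tag{4.6}$$
Here $c_\sigma>0$ is continuous in $a$ and equals $\sigma$ when $a=0$.

### 4.2. The eigenvalue

The next lemma adapts arguments of [14]. We use the following theorem of Escobedo and Kavian [5]. If $\varphi\not\equiv0$ is continuous and $0\le\varphi(y)\le Ce^{-cy^2}$, then
$$\sup_y\big|s^{1/\beta}u_s^{\varphi,0}(\sqrt s\,y)-F(y)\big|\longrightarrow0\qquad(s\to\infty).\tag{4.7}$$

**Lemma 4.2.** *(a) We have $\eta_*<2\lambda_0<2/\beta$.*

*(b) Let $\varphi$ be as in (4.7), and let $B_0$ be zero or have a fixed centred normal law. As $T\to\infty$, both $\mathbf Ee_T(\varphi)$ and $\mathbf E[e_T(\varphi);|B_T|\le\sqrt T]$ equal $T^{-\lambda_0+o(1)}$, uniformly for bounded $|a|T$.*

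*Proof.* An Ornstein–Uhlenbeck operator with a bounded potential is essentially self-adjoint on $C_c^\infty$ and has discrete spectrum. Its lowest eigenvalue is simple, with a positive eigenfunction.

(a) The function $\Psi=e^{y^2/4}F$ grows polynomially. By (1.1), it is a positive eigenfunction of $\mathcal L-\beta F^\beta$ with eigenvalue $1/\beta-1/2$. Hence $\lambda_0>1/\beta-1/2$.

The function $e^{y^2/4}F'=\Psi'-y\Psi/2$ also belongs to $L^2(e^{-y^2/4}dy)$. Differentiating (1.1) shows that it is an eigenfunction of $\mathcal L$ with eigenvalue $1/\beta$. It is odd, so $\lambda_0<1/\beta$.

(b) By (4.1), $|(u_s^\varphi)^\beta-(u_s^{\varphi,0})^\beta|\le C|a|$ for $s\le T$. We may therefore take $a=0$. Given $\varepsilon>0$, (4.7) provides $s_0$ such that
$$\big|\kappa u_s^\varphi(y)^\beta-s^{-1}\kappa F(y/\sqrt s)^\beta\big|\le\varepsilon/s\qquad(s\ge s_0).$$
Before time $s_0$ the potential is bounded.

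In the time variable $\log s$, the process $B_s/\sqrt s$ has generator $d^2/dy^2-(y/2)\,d/dy$. For large $s_0$, its law at $s_0$ has a positive square-integrable density $f$ relative to the stationary law. Up to factors $CT^{\pm\varepsilon}$, the two expectations are therefore
$$\langle f,e^{-\log(T/s_0)\mathcal L}g\rangle,\qquad g=1\ \text{ or }\ g=\mathbf 1_{[-1,1]}.$$
By the spectral theorem, each of these is asymptotic to a positive multiple of $T^{-\lambda_0}$. ∎

### 4.3. Estimates for a single cluster

For a unit cluster, put $W=e^{-a}\bar u(1)|X_1|$. For any other cluster, define $W$ by first rescaling it.

**Lemma 4.3.** *Let $\varepsilon\in(0,1)$ and $L>0$.*

*(a) $Q_y(X_1([-L,L])>0)\le C_{\varepsilon,L}e^{-(1-\varepsilon)y^2/4}$. Also $Q_0(\operatorname{supp}X_1\not\subset[-L,L])\le Ce^{-L^2/5}$.*

*(b) $\inf_yQ_y(X_1([-L,L])=0)>0$.*

*(c) $Q_0(\|X_1\|_\gamma>\lambda)\le C\lambda^{-\kappa}$. The law of $W$ does not depend on $a$, and $Q_0(W>\lambda)\ge c\lambda^{-\kappa}$ for $\lambda\ge1$.*

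*(d) $Q_ye^{-X_1(0)}\le e^{-cp_1(y)}$.*

*(e) There are $\ell\in(0,1)$ and $c>0$, depending on $\varepsilon$, such that*
$$Q_y(X_1>0\text{ on }[-\ell,\ell])\ge ce^{-(1+\varepsilon)y^2/4}.$$

*Proof.* (a) Let $\varphi\ge0$ be continuous and vanish outside $(-L,L)$. For large $K$, the function $Ks^{-1/\beta}F((|y|-L)/\sqrt s)$ is a supersolution for $a=0$ on $\{|y|>L\}$. At $|y|=L$ it exceeds $(\beta s)^{-1/\beta}$. By the maximum principle it dominates $u^{\varphi,0}$ on this region. Let $\varphi\uparrow\infty$ on $(-L,L)$, and use (4.1) and the asymptotics of $F$. The second assertion follows by summing over unit intervals.

(b) Fix a large $L'$. By (4.6), with probability bounded below uniformly in $y$, there is only one subcluster of age $1/2$ and its root lies outside $[-L',L']$. By (a), this subcluster avoids $[-L,L]$ with probability at least $1/2$.

(c) Started from $\delta_0$, the measure $X_1$ consists of exactly one cluster with probability $\bar u(1)e^{-\bar u(1)}$. So Lemma 2.1 gives the first bound. Solving the equation for constant $\varphi$ gives
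$$Q_0e^{-\lambda W}=1-\lambda(1+\lambda^\beta)^{-1/\beta}=1-\lambda+\lambda^\kappa/\beta+o(\lambda^\kappa)\qquad(\lambda\downarrow0).$$
The Tauberian theorem gives the tail of $W$.

(d) If $\int\varphi=1$, then $\|u^\varphi_s\|_\infty\le Cs^{-1/2}$ for $s\le1$. Hence (4.2) gives $u_1^\varphi\ge cS_1\varphi$. Let $\varphi$ tend to $\delta_0$.

(e) By (d), $Q_0(X_1(0)>c)\ge c$ for some $c>0$. Combine this with (c) and rescale. For each fixed $\sigma$ there is then $\ell>0$ such that a cluster of age $\sigma$ is positive within distance $2\ell$ of its root, with probability bounded below. Choose $\sigma$ with $(1-\sigma)^{-1}<1+\varepsilon$, and integrate (4.6) over $z\in[-\ell,\ell]$. ∎

The expected number of clusters of level $n$ is $O(4^{n/\beta})$. By (a) and Borel–Cantelli, almost surely for all large $n$,
$$\text{every cluster of level $n$ is supported within }n2^{-n}\text{ of its root.}\tag{4.8}$$

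### 4.4. Proof of Proposition 4.1

By Lemma 4.3(a), we may assume that clusters in $G$ are supported in a fixed interval $[-L_0,L_0]$.

*Step 1: a contraction estimate.* Fix $x$. Let $z$ run over the points $2^n(y-x)$, where $y$ is a root of level $n$. Put
$$\zeta_n=\sum_ze^{-|z|},\qquad\chi_n=\sum_zp_1(z),\qquad\Phi_n=\zeta_ne^{-c\chi_n},$$
where $c\le1$ is a small constant for which Lemma 4.3(d) holds. For any $\delta>0$, the formula for the intensity of $\Xi_{1/4}$ gives
$$Q_z\langle\Xi_{1/4},e^{-2|\cdot|}\rangle\le Ce^{-2|z|}\le\delta e^{-|z|}+C_\delta p_1(z).$$
We have $p_1(2\,\cdot)=\frac12p_{1/4}$ and $4^{1/\beta}/2>2$. Thus (4.2) and (4.4) give, when $c$ and $|a|$ are small,
$$Q_z\exp\big(-c\langle\Xi_{1/4},p_1(2\,\cdot)\rangle\big)\le e^{-2cp_1(z)}.$$
Fix such a $c$; it does not depend on $\delta$. At level $n$ the rescaled parameter is $a4^{-n}$. By independence of the clusters, for all large $n$,
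$$\mathbf E[\Phi_{n+1}\mid\mathcal G_n]\le2(\delta\zeta_n+C_\delta\chi_n)e^{-2c\chi_n}.$$

Call $(x,n)$ *moderate* if $C_\delta\chi_ne^{-c\chi_n}>\delta\zeta_n$. If $(x,n)$ is not moderate, then
$$\mathbf E[\Phi_{n+1}\mid\mathcal G_n]\le4\delta\Phi_n.\tag{4.9}$$
If it is moderate, then $\zeta_n\le C_\delta/(c\delta)$, and some $z$ satisfies $p_1(z)e^{|z|}>\delta/C_\delta$. So there is $L=L(\delta)$ such that every moderate pair satisfies
$$\zeta_n\le L,\qquad|z|\le L\ \text{ for at least one }z.\tag{4.10}$$

*Step 2: moderate pairs occur near $\partial\mathcal Z$.* Fix a large $n_0$. Let $E_n(x)$ be the event that
$$X_t(x)\le2^{-n\eta_*},\qquad\zeta_n\ge e^{-n-1},\qquad\text{no }(x,k)\text{ with }n_0\le k<n\text{ is moderate}.$$
By Lemma 4.3(d), $\mathbf P(X_t(x)\le2^{-n\eta_*}\mid\mathcal G_n)\le e^{1-c\chi_n}$. When $\zeta_n\ge e^{-n-1}$, this is at most $e^{n+2}\Phi_n$. Iterating (4.9) gives, uniformly in $x$,
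$$\mathbf P(E_n(x))\le C(n_0,\delta)(4e\delta)^n .$$
Choose an integer $N>\eta_*/\gamma$, and then $\delta$ with $4e\delta2^N<1$. Almost surely, for large $n$, the event $E_n(x)$ fails at all points of $2^{-Nn}\mathbb Z\cap[-n,n]$.

Let $U'$ be an open interval containing a point $x\in\partial\mathcal Z$. For large $n$, the grid point nearest to $x$ lies in $U'$. It satisfies the first condition in $E_n$ because $X_t(x)=0$ and $\|X_t\|_\gamma<\infty$. It satisfies the second because of (4.8) and $x\in\operatorname{supp}X_t$. So the third condition fails. As $n_0$ is arbitrary, there are infinitely many $k$ for which $(x',k)$ is moderate for some rational $x'\in U'$.

*Step 3: conclusion.* As in [10], we finish by martingale convergence. Condition on $\mathcal G_k$ and take a moderate pair $(x',k)$. Select a root with $|z|\le L$ as in (4.10). Its cluster belongs to $G$ with probability bounded below.

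By Lemma 4.3(a),(b), the cluster of any other root $z'$ avoids $[-L-L_0-1,L+L_0+1]$ with probability at least $\exp(-Ce^{-|z'|})$. By (4.10), all of them do so with probability at least $e^{-CL}$.

Let $U',U$ be open intervals with rational endpoints and $\overline{U'}\subset U$. Let $E_U$ be the event that $U$ contains the support of an isolated cluster of some level that belongs to $G$. We have shown that
$$\limsup_k\mathbf P(E_U\mid\mathcal G_k)>0\quad\text{almost surely on }\{U'\cap\partial\mathcal Z\neq\varnothing\}.$$
The event $E_U$ is measurable for the completion of $\bigvee_k\mathcal G_k$. By Lévy's zero–one law it occurs almost surely on $\{U'\cap\partial\mathcal Z\neq\varnothing\}$. There are only countably many pairs $U',U$, so the proof is complete. ∎

**Corollary 4.4.** *Almost surely, $\partial\mathcal Z$ is the boundary of $\operatorname{supp}X_t$, and*
$$H_X(x)=\sup\Big\{\eta:\ \sup_{B(x,r)}X_t=O(r^\eta)\Big\}\qquad\text{for all }x\in\partial\mathcal Z.\tag{4.11}$$

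*Proof.* Apply Proposition 4.1 to the sure event. Every neighbourhood of $x\in\partial\mathcal Z$ then contains an interval of zeros, which gives the first assertion. Suppose $X_t(y)-P(y)=O(|y-x|^\eta)$. Evaluating at zeros $y\to x$, $y\ne x$, shows that all terms of $P$ of order less than $\eta$ at $x$ vanish. This gives (4.11). ∎

## 5. Upper bound for the Hausdorff dimension on the zero set

**Proposition 5.1.** *Almost surely, $\eta_0\le H_X\le\eta_*$ on $\partial\mathcal Z$, and*
$$\dim\{x\in\partial\mathcal Z:H_X(x)\le\eta\}\le\kappa(\eta-\eta_0)\qquad\text{for all }\eta\in[\eta_0,\eta_*].$$

We deduce this from two lemmas.

**Lemma 5.2.** *Almost surely, $H_X\le\eta_*$ on $\partial\mathcal Z$.*

**Lemma 5.3.** *Let $1<q<\kappa$ and $\varepsilon>0$. There are $\ell,C>0$ such that, for all $x$, all $\lambda\ge0$ and all small $r$, the interval $I=B(x,\ell r)$ satisfies*
$$\mathbf P\Big(I\cap\mathcal Z\neq\varnothing,\ \sup_IX_t>\lambda r^{\eta_*},\ |X_{t-r^2}|\le1/r\Big)\le C(1+\lambda)^{-q}r^{1-d_*-\varepsilon}.$$

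*Proof of Proposition 5.1.* Use the overlapping intervals $B(k\ell r,\ell r)$ with $k\in\mathbb Z$ and $r=2^{-n}$. Almost surely, the restriction on the total mass holds for all large $n$. Lemma 5.3 with $\lambda=0$ gives $\dim\partial\mathcal Z\le d_*$.

Let $\eta<\eta_*$. By (4.11), each $x\in\partial\mathcal Z$ with $H_X(x)<\eta$ lies, for infinitely many $n$, in one of these intervals on which $\sup X_t>r^\eta$. Apply Lemma 5.3 with $\lambda=r^{\eta-\eta_*}$. Under the mass restriction, the expected number of such intervals meeting $\mathcal Z$ in a bounded region is at most
$$Cr^{-d_*+q(\eta_*-\eta)-\varepsilon}.$$
Let $q\uparrow\kappa$ and $\varepsilon\downarrow0$. The set $\{x\in\partial\mathcal Z:H_X(x)<\eta\}$ then has dimension at most $d_*-\kappa(\eta_*-\eta)=\kappa(\eta-\eta_0)$, and it is empty if this number is negative. Use these statements for rational $\eta$, and conclude by monotonicity and Lemma 5.2. ∎

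*Proof of Lemma 5.2.* The statement parallels results of Liu [13] on local dimensions of the Galton–Watson branching measure. We give a direct argument.

Suppose $x\in\partial\mathcal Z$ and $H_X(x)>\eta_*$. Choose a nested sequence of clusters, one at each level, whose supports contain $x$. By (4.8) and (4.11), the cluster at level $n$ has mass $o(2^{-2n/\beta})$. Hence for any $\delta>0$ and all large $n$, all its subclusters of level $n+1$ have $W\le\delta$.

Start from a cluster of high level. Count the descending chains of length $k$ in which every sibling of every later member has $W\le\delta$. The expected number of these chains is a product of $k$ factors of the form
$$Q_0[N\pi^{N-1}]\le Q_0(N=1)+\pi\,Q_0N,\qquad N=|\Xi_{1/4}|,\quad\pi=Q_0(W\le\delta).$$
As the level grows, $Q_0(N=1)\to1/4$ by (4.6), and $Q_0N\to4^{1/\beta}$. For small $\delta$, each factor is therefore at most $1/2$. So almost surely there is no infinite chain of this kind, and no such $x$ exists. ∎

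*Proof of Lemma 5.3.* Centre at $x$ and rescale by $r$. Let $\nu$ be the image of $X_{t-r^2}$. On the event considered, $|\nu|\le r^{-1-2/\beta}$. With $J=[-\ell,\ell]$, put
$$v(y)=\bar u(1)Q_y(X_1(J)>0),\qquad w(y)=\bar u(1)Q_y(X_1>0\text{ on }J).$$
Fix a small $\delta>0$. By Lemma 4.3(a),(e), we can choose $\ell$ so that $v\le Cw^{1-\delta}$. Hölder's inequality gives
$$\langle\nu,v\rangle\le C\langle\nu,w\rangle^{1-\delta}|\nu|^\delta.\tag{5.1}$$
By Lemma 4.3(a),(c) and Hölder's inequality, there is $\psi(y)=Ce^{-cy^2}$ with
$$v(y)+\bar u(1)\,Q_y\big(\sup_JX_1\big)^q\le\psi(y).$$

Condition on $\nu$. Let $\xi_1,\dots,\xi_N$ be the suprema over $J$ of the clusters that charge $J$. Then $\mathbf P(N>0\mid\nu)\le\langle\nu,\psi\rangle$. Mecke's formula gives
$$\mathbf E\Big[\Big(\sum\xi_i\Big)^q\,\Big|\,\nu\Big]\le\mathbf E\Big[N\sum\xi_i^q\,\Big|\,\nu\Big]\le(1+\langle\nu,v\rangle)\langle\nu,\psi\rangle .$$
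If $J$ contains a zero, then no cluster is positive throughout $J$. The clusters with that property form a Poisson process of total intensity $\langle\nu,w\rangle$, independent of the others. The conditional probability of our event is therefore at most
$$C(1+\lambda)^{-q}e^{-\langle\nu,w\rangle}(1+\langle\nu,v\rangle)\langle\nu,\psi\rangle\le C(1+\lambda)^{-q}r^{-\varepsilon/2}\langle\nu,\psi\rangle e^{-\langle\nu,\varphi\rangle}.\tag{5.2}$$
Here we used (5.1) with $\delta$ small, and chose $\varphi(y)=ce^{-y^2}\le w(y)/2$.

The measure $\nu$ is the state at time $T=t/r^2-1$ of a superprocess with initial mass $r^{-2/\beta}|\mu|$ and parameter $ar^2$. Thus $\mathbf E[\langle\nu,\psi\rangle e^{-\langle\nu,\varphi\rangle}]$ is at most $r^{-2/\beta}|\mu|$ times the supremum over $y$ of (4.3).

In (4.3), discard the potential on $[0,T/2]$, bound the density of $B_{T/2}$ by $CT^{-1/2}$, and reverse time. Lemma 4.2(b) then gives
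$$\mathbf E\big[\langle\nu,\psi\rangle e^{-\langle\nu,\varphi\rangle}\big]\le Cr^{-2/\beta}T^{-1/2}\int\psi(y)\,\mathbf E_ye_{T/2}(\varphi)\,dy=r^{1-d_*+o(1)}.$$
Together with (5.2), this proves the lemma. ∎

## 6. Lower bound for the Hausdorff dimension on the zero set

By Proposition 4.1, it is enough to carry out a construction in one unit cluster with positive probability.

**Proposition 6.1.** *There is an event $G$ as in Proposition 4.1 on which the following holds. For every $\eta\in[\eta_0,\eta_*]$, there is a probability measure $\pi_\eta$ on $\partial\{X_1=0\}$ with*
$$\sup_x\pi_\eta(B(x,r))\le r^{\kappa(\eta-\eta_0)+o(1)}\qquad(r\downarrow0).\tag{6.1}$$
*If $\eta<\eta_*$, then also, for $\pi_\eta$-almost every $x$,*
$$\sup_{B(x,r)}X_1\ge r^{\eta+o(1)}\quad\text{along a sequence }r\downarrow0.\tag{6.2}$$

We first construct a tree of isolated clusters and then a nearly uniform measure on it. Finally we steer the branches of the tree towards clusters of unusually large mass.

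### 6.1. A tree of isolated clusters

Fix a large integer $k_0$. For $k\ge k_0$, put
$$r_k=2^{k_0^2-k^2},\qquad\ell_k=k^2r_k .$$
*Generation $k$* consists of the subclusters of age $r_k^2$. We write $y_v$ for the root of $v$. A child of a cluster $v$ of generation $k$ is *admissible* if its root is within $r_k$ of $y_v$ and no sibling has its root within $3\ell_{k+1}$ of that root. This condition involves only the roots of the children. It allows at most $4^k$ admissible children.

**Lemma 6.2.** *The mean number of admissible children of a cluster of generation $k$ is $2^{(2k+1)(d_*+o(1))}$ as $k\to\infty$, uniformly in $k_0\le k$ and $|a|\le1$.*

*Proof.* Rescale so that the children have age one. The parent then has age $\tau=4^{2k+1}$. Put $L=3(k+1)^2$, $T=\tau-1$ and $\varphi=\bar u(1)\mathbf 1_{[-L,L]}$. By the rescaled form of (4.5), the mean is comparable to
$$\tau^{1/\beta}\,\mathbf E_0\big[e_T(\varphi);|B_T|\le\sqrt\tau\big].$$
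Replacing $\varphi$ by a fixed smaller function and applying Lemma 4.2(b) bounds the expectation above by $\tau^{-\lambda_0+o(1)}$.

For the lower bound, use $u_s^\varphi\le\bar u(1+s)$ on $[0,L^2]$. This gives $e_{L^2}(\varphi)\ge L^{-C}$. Now rescale by $L$. The function $u^\varphi_{L^2}$ becomes a function bounded by $Ce^{-y^2/5}$, by Lemma 4.3(a). The variable $B_{L^2}$ becomes a centred normal variable of variance $2$. By comparison and Lemma 4.2(b), the expectation is at least
$$L^{-C}(T/L^2)^{-\lambda_0+o(1)}=\tau^{-\lambda_0+o(1)}.\qquad∎$$

Define a tree $\mathcal T$ starting from the unit cluster. At each vertex that has admissible children, set aside the leftmost one as its *spare*. The other admissible children are its children in $\mathcal T$.

Then $\mathcal T$ is a Galton–Watson tree in varying environment. Since $d_*>0$, its offspring means are $\bar m_k=2^{(2k+1)(d_*+o(1))}$. We take $k_0$ so large that all $\bar m_k\ge8$. Put
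$$\Pi_k=\prod_{k_0\le j<k}\bar m_j=r_k^{-d_*+o(1)}.$$
For $v\in\mathcal T$ of generation $k$, let $Z_v$ be the limit as $n\to\infty$ of $\Pi_k/\Pi_n$ times the number of its descendants in generation $n$ of $\mathcal T$. The offspring variance in generation $j$ is at most $4^j\bar m_j$. Orthogonality of martingale increments gives
$$\mathbf EZ_v=1,\qquad\mathbf EZ_v^2\le1+\sum_{j\ge k}4^j\,\Pi_k/\Pi_j\le3\cdot4^k.\tag{6.3}$$
In particular, the initial vertex has $Z>0$ with probability at least $4^{-k_0}/3$.

Consider the event that every subcluster $v$ of every generation $k\ge k_0$ is supported in $B(y_v,\ell_k)$. By Lemma 4.3(a), it fails with probability at most
$$C\sum_{k\ge k_0}r_k^{-2/\beta}e^{-k^4/5}=o(4^{-k_0}).$$
Let $G$ be the intersection of this event with $\{Z>0\}$. For large $k_0$, we have $Q_0(G)\ge4^{-k_0}/6$ uniformly in $a$. We remove from $G$ the null sets that appear below.

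On $G$, the intervals $B(y_v,\ell_k)$ with $v\in\mathcal T$ are nested along rays. Those of generation $k$ are at mutual distance at least $\ell_k$. By induction on $k$, the density $X_1$ agrees on $B(y_v,2\ell_k)$ with the density of $v$. That interval therefore contains both zeros and positive values of $X_1$. Hence each infinite ray determines a point of $\partial\{X_1=0\}$, and we identify the ray with this point.

### 6.2. A regular measure and large spares

For a measure $\pi$ on rays, let $\pi(v)$ be the mass of the rays through $v$. Call $v$ *charged* if $\pi(v)>0$.

**Lemma 6.3.** *Almost surely on $\{Z>0\}$, there is a probability measure $\pi$, depending only on $\mathcal T$, such that $\pi(v)=r_k^{d_*+o(1)}$ uniformly over the charged vertices of generation $k$.*

*Proof.* Start from the branching measure $\pi_0(v)=Z_v/\Pi_k$. By (6.3), the vertices of generation $k$ with $Z_v>8^k$ have expected total mass at most $3\cdot2^{-k}$. So $\pi_0$-almost every ray has $Z_v\le8^k$ from some generation on. Restrict $\pi_0$ to the rays for which this holds from a sufficiently late fixed generation. The result is a nonzero measure that satisfies the required upper bound.

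Let $N_k$ be the size of generation $k$ of $\mathcal T$. Almost surely, $N_k\le k^2\Pi_k$ for large $k$. In successive rounds, delete all rays through any vertex whose current mass is below $\delta/(k^2N_k)$, where $k$ is its generation. Each vertex causes a loss at most once, so the total loss is at most $\delta\sum k^{-2}$. For small $\delta$, the limiting measure is nonzero. Its charged vertices have mass at least $\delta/(k^2N_k)$. Normalize it to obtain $\pi$. ∎

For a charged vertex $w$, let $W_w$ be the normalized mass of its spare. The descendants of spares play no part in the definition of $\mathcal T$. Given $\mathcal T$, the variables $W_w$ are therefore independent copies of $W$. If $w$ has generation $k$, its spare has mass comparable to $W_wr_{k+1}^{2/\beta}$. On $G$, this gives
$$\sup_{B(y_w,\ell_k)}X_1\ge W_w\,r_k^{\eta_*+o(1)}.\tag{6.4}$$

Let $v$ be a charged vertex of generation $j\le k$. Let $n(v,k)$ be the number of its charged descendants in generation $k$. By Lemma 6.3,
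$$n(v,k)\ge(r_j/r_k)^{d_*}\,r_k^{o(1)}.\tag{6.5}$$
Suppose $n(v,k)\ge k^3$. By Lemma 4.3(c), with conditional probability at least $1-e^{-ck^3}$, one of these descendants $w$ satisfies
$$W_w^\kappa\ge n(v,k)/k^3.\tag{6.6}$$
There are at most $2^{Ck^2}$ vertices of generation at most $k$. By Borel–Cantelli, almost surely for all large $k$, every charged $v$ with $n(v,k)\ge k^3$ has a charged descendant in generation $k$ satisfying (6.6).

### 6.3. Proof of Proposition 6.1

The rest of the construction is deterministic, so it applies to all $\eta$ at once.

For $\eta=\eta_*$, take $\pi_\eta=\pi$. For $\eta<\eta_*$, put $\theta=\kappa(\eta-\eta_0)/d_*\in[0,1)$. Choose integers $k_0<j_1<k_1<j_2<\cdots$ with
$$j_i^2/k_i^2\to\theta,\qquad k_{i-1}/j_i\to0 .$$
Define a random ray as follows. From generation $k_{i-1}$ to generation $j_i$, descend according to $\pi$. From the vertex reached, go to its charged descendant in generation $k_i$ with the largest $W_w$. Let $\pi_\eta$ be the law of this ray.

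By (6.4)–(6.6), the vertex $w$ reached in generation $k=k_i$ satisfies
$$\sup_{B(y_w,\ell_k)}X_1\ge r_k^{\eta_*-(1-\theta)d_*/\kappa+o(1)}=r_k^{\eta+o(1)}.$$
This proves (6.2), along the sequence $r=2\ell_{k_i}$.

By Lemma 6.3 and $k_{i-1}/j_i\to0$, each vertex of generation $j_i$ has $\pi_\eta$-mass at most $r_{j_i}^{d_*+o(1)}$. For a vertex $v$ of generation $k\in[j_i,k_i]$, it follows that $\pi_\eta(v)\le r_k^{\theta d_*+o(1)}$. For $k\in[k_i,j_{i+1}]$, Lemma 6.3 gives the same bound:
$$\pi_\eta(v)\le r_{k_i}^{\theta d_*}\,(r_k/r_{k_i})^{d_*}\,r_k^{o(1)}\le r_k^{\theta d_*+o(1)}.$$
For $\eta=\eta_*$, this bound with $\theta=1$ is Lemma 6.3 itself.

An interval of length less than $\ell_k$ meets at most one of the intervals of generation $k$. Since $\ell_{k+1}=r_k^{1+o(1)}$, we obtain (6.1). ∎

### 6.4. Proof of Theorem 1.2

The identification of $\partial\mathcal Z$ is Corollary 4.4. Let $U$ be an open set meeting $\partial\mathcal Z$. By Propositions 4.1 and 6.1, $U$ contains the support of an isolated cluster in $G$. Near this support, $X_t$ equals the density of the cluster.

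Let $\eta\in[\eta_0,\eta_*]$, and transport $\pi_\eta$ to this cluster. The resulting measure is carried by
$$\{x\in U\cap\partial\mathcal Z:H_X(x)\le\eta\}.$$
For $\eta<\eta_*$ this follows from (6.2) and (4.11). For $\eta=\eta_*$ it follows from Lemma 5.2.

By Proposition 5.1, the set $\{x\in\partial\mathcal Z:H_X(x)<\eta\}$ is empty if $\eta=\eta_0$. Otherwise it is a countable union of sets of dimension less than $\kappa(\eta-\eta_0)$. In both cases it is null for our measure, by (6.1). The mass distribution principle and Proposition 5.1 now give
$$\dim\{x\in U\cap\partial\mathcal Z:H_X(x)=\eta\}=\kappa(\eta-\eta_0)=\kappa(\eta-\eta_{\rm c})-2\lambda_0 .$$
Taking $\eta=\eta_*$ also gives $\dim(U\cap\partial\mathcal Z)=d_*$.

The set $U$ contains an interval on which $X_t>0$ and an interval of zeros. The exponent lies in $[\eta_{\rm c},\bar\eta_{\rm c}]$ on $\{X_t>0\}$, lies in $[\eta_0,\eta_*]$ on $\partial\mathcal Z$, and is infinite in the interior of $\mathcal Z$. These three ranges are disjoint. Theorem 1.1 supplies the first branch of the spectrum, and the proof is complete. ∎
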